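# A short proof of the Enriquez–Zerbini theorem on Maurer–Cartan elements over configuration spaces of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enriquez and Zerbini trivialised Enriquez's principal bundle over the powers of a once-punctured curve, and obtained an explicit single-valued Maurer–Cartan element. We derive their theorem from one scalar difference equation, solved by a Cauchy integral. The trivialisation becomes a one-line recursion and the connection a geometric series, for any number of points. An appendix gives a short proof of the existence and flatness of Enriquez's connection, which the original proof takes as input.

## 1. Introduction

Let $C$ be a compact Riemann surface of genus $h\ge1$, let $\infty\in C$, and put $U=C\setminus\{\infty\}$. Enriquez [E], extending the genus-one work [CEE], constructed a principal bundle $\mathcal P$ on $C^n$ with a meromorphic flat connection $d+K$. Enriquez and Zerbini [EZ], extending [LR], trivialised $\mathcal P$ over $U^n$. This turns $K$ into a Maurer–Cartan element $J$ on $\mathrm{Conf}_n(U)$ with no monodromy at $\infty$.

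**Known proofs and formulas.**

- In [EZ] the trivialisation is the holonomy of an auxiliary connection containing $2h$ unknown Lie series. These are found by inverting a nonlinear holonomy map, and the result is then descended to the Schottky cover. The formulas for $K$ and $J$ need a second argument, based on the kernel identities of [E], and are complete for $n=1$. The related gauge transformations in [DESZ, DS2] also use the holonomy method.
- Triviality alone is a case of the standard fact that pro-unipotent torsors on affine varieties are trivial. That argument uses GAGA, Serre's vanishing theorem and an induction on obstruction classes. It gives no formulas.
- D'Hoker and Schlotterer [DS1] expressed the coefficients of $K$ as convolutions over $A$-cycles, using higher-genus Fay identities. Formula (4) below is a variant of theirs.
- Flatness of $K$ is proved in [E, §§5–7] using structural results on the Lie algebra (see [T, Appendix] for a minor correction to [E]). It is reproved in [DS2] by a long direct computation.

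**What is new.** We prove the whole theorem, including formulas for all $n$, from Lemma 1. No holonomy map, cohomology or kernel identity is needed. The deck group of the Schottky cover is free, so the jumps of a function can be prescribed arbitrarily, and the nonlinear problem is solved by substitution. The complete proof is §3. In the appendix, the new idea is to compute the curvature on tori, where it reduces to a bracket of two periods.

Solving jump problems with a Cauchy kernel is classical [BS, Z]. The passage from the trivialisation to $J$ is as in [EZ]. Arguing with the lowest-degree term is as in [E].

## 2. Statement

All series are treated degree by degree. Words such as "meromorphic" refer to each coefficient.

### The Schottky cover

Fix standard generators $A_j,B_j$ ($1\le j\le h$) of $\pi_1(C)$. Let $\pi:\hat C\to C$ be the cover defined by the normal closure of the $A_j$. Its deck group $F$ is free on the $B_j$.

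Cut $C$ along disjoint smooth simple closed curves that represent the $A_j$ and avoid $\infty$. The complement lifts to an open fundamental domain $D\subset\hat C$ with oriented boundary
$$\partial D=\sum_j(\mathcal A_j-B_j\mathcal A_j),$$
where $\mathcal A_j$ lifts the $j$-th cut. Let $o\in D$ be the point above $\infty$.

### The bundle and its connection

Let $\mathfrak t$ be the degree-completed Lie algebra with generators $a_j^r,b_j^r$ of degree 1 and $t_{rs}=t_{sr}$ of degree 2 ($1\le r,s\le n$, $r\ne s$). Its relations are, for distinct $r,s,s'$,
$$[b_i^r,a_j^s]=\delta_{ij}t_{rs},\qquad [a_i^r,a_j^s]=[b_i^r,b_j^s]=[a_j^r,t_{ss'}]=[b_j^r,t_{ss'}]=0,$$
and
$$\sum_j[b_j^r,a_j^r]+\sum_{s\ne r}t_{rs}=0.\tag{R}$$
Put
$$\sigma_j^r=e^{\operatorname{ad}b_j^r},\qquad \phi(u)=\frac{u}{e^u-1},\qquad p_j^r=\phi(\operatorname{ad}b_j^r)\,a_j^r .$$
Let $\mathfrak b$ be the completed free Lie algebra on $b_1,\dots,b_h$. A superscript $(r)$ denotes the morphism $b_j\mapsto b_j^r$. Let $B_j^r$ act on $\hat C^n$ as $B_j$ in the $r$-th variable.

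We follow the conventions of [EZ, §§2.9, 3.3]. A section of $\mathcal P$ over an open subset of $C^n$ is an $\exp\mathfrak t$-valued holomorphic map $\mathbf g$ on its preimage such that
$$(B_j^r)^*\mathbf g=\mathbf g\,e^{-b_j^r}.$$

Enriquez's connection is $d+K$, where $K=\sum_rK_r$ is meromorphic on $\hat C^n$ and $K_r$ is its $dz_r$-component. It has at most simple poles, lying above the diagonals. It is *equivariant*, meaning $(B_j^r)^*K=\sigma_j^rK$, and it satisfies $dK=K\wedge K=0$. For fixed distinct $z_s\in D$ ($s\neq r$), the form $K_r$ on $\hat C$ is characterised by:

- **(K1)** $B_j^*K_r=\sigma_j^rK_r$.
- **(K2)** Its only poles in $\overline D$ are simple poles at the $z_s$, with residues $t_{rs}/2\pi\mathrm i$.
- **(K3)** $\int_{\mathcal A_j}K_r=p_j^r$.

As in [EZ], the pair $(\mathcal P,d+K)$ is the given object of the theorem. The appendix reproves that $K$ exists and is flat.

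### Classical kernels

Let $\omega_j$ be the holomorphic differentials with $\int_{A_i}\omega_j=\delta_{ij}$. We use the fundamental bidifferential $W(z,w)$ [F, Cor. 2.6]. It is symmetric and holomorphic off the diagonal of $C^2$. Near the diagonal it equals $dz\,dw/(z-w)^2$ plus a holomorphic term. Its periods are
$$\int_{A_j}W(z,\cdot)=0,\qquad \int_{B_j}W(z,\cdot)=2\pi\mathrm i\,\omega_j(z).$$
Hence, for $z\in C$ and $w\in\hat C$, we may define
$$\psi(z,w)=\frac1{2\pi\mathrm i}\int_o^wW(z,\cdot),\qquad\text{so that}\qquad \psi(z,B_jw)=\psi(z,w)+\omega_j(z).$$
This is a 1-form in $z$ with simple poles at $\pi(w)$ and $\infty$, of residues $1/2\pi\mathrm i$ and $-1/2\pi\mathrm i$. If $\gamma$ is a loop in $C$ homologous to some $A_i$, Fubini's theorem gives
$$\int_\gamma\psi(\cdot,w)=0\quad\text{whenever a path from $o$ to $w$ avoids }\pi^{-1}(\gamma).\tag1$$

As in [EZ], choose meromorphic forms $\beta_j$ on $C$, regular on $U$, with $\int_{A_i}\beta_j=0$ and $\int_{B_i}\beta_j=\delta_{ij}$. Suitable combinations of the Taylor coefficients of $W(z,\cdot)$ at $z=\infty$ will do, because the $\omega_j$ are linearly independent. Let $u_j$ be a primitive of $\beta_j$ on $\hat C$, and put
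$$\kappa(z,w)=\sum_ju_j(z)\,\omega_j(w)-\psi(w,z).$$
This is a function of $z$ and a form in $w$. It is unchanged by $z\mapsto B_jz$, so it is defined for $z\in C$.

For $z\in D\setminus\{o\}$ define
$$T_jf(z)=\begin{cases}\displaystyle\int_{w\in\mathcal A_j}\kappa(z,w)\,f(w)&\text{if $f$ is a function on }\hat C,\\[3mm] \displaystyle\int_{w\in\mathcal A_j}\psi(z,B_jw)\,f(w)&\text{if $f$ is a 1-form on }\hat C.\end{cases}\tag2$$
Lemma 1 continues $T_jf$ to all of $\hat C$.

Call an $\exp\mathfrak b$-valued meromorphic map $g$ on $\hat C$ *admissible* if its poles lie above $\infty$ and $B_j^*g=g\,e^{-b_j}$ for all $j$.

**Theorem.** Let $h,n\ge1$ and $\infty\in C$ be arbitrary.

**(a)** The recursion
$$\lambda=\sum_jT_j\Big(\log\big(e^\lambda e^{-b_j}\big)-\lambda\Big)\tag3$$
defines an admissible map $g=e^\lambda$.

**(b)** For every admissible $g$, the map $\mathbf g=g(z_1)^{(1)}\cdots g(z_n)^{(n)}$ trivialises $\mathcal P$ over $U^n$. The form
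$$J=\mathbf gK\mathbf g^{-1}+\mathbf g\,d(\mathbf g^{-1})$$
is meromorphic on $C^n$, is regular on $\mathrm{Conf}_n(U)$, and has at most simple poles along the diagonals. It satisfies $dJ+\frac12[J,J]=0$. Near each point of $\mathrm{Conf}_n(C)$, including points with some $z_r=\infty$, the connection $d+J$ is meromorphically conjugate to $d$. For $n=1$, the coefficients of its holonomy are iterated integrals of the second kind in the sense of Hain [H].

**(c)** For distinct $z_s\in D$ ($s\ne r$),
$$K_r=\sum_{m\ge0}\Big(\sum_j(\sigma_j^r-1)\,T_j\Big)^{m}\Big(\sum_j\omega_j\,p_j^r+\sum_{s\ne r}\psi(\cdot,z_s)\,t_{rs}\Big).\tag4$$
Thus (3) and (4) give $K$ and $J$ explicitly for every $n$.

**(d)** The forms $J$ attached to different admissible maps are gauge equivalent by regular maps on $U^n$. For each $x\in\pi^{-1}(U)$ there is a unique admissible $g_x$ such that $g_x(x)=1$ and $g_x\,d(g_x^{-1})$ has coefficients in $V=\operatorname{span}(\omega_j,\beta_j)$. Changing $x$ conjugates the corresponding $J$ by a constant.

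The map $g_{\tilde x,\beta}$ of [EZ] has the properties in (d) by its definition. So we recover exactly the elements $J_{\tilde x,\beta}$ of that paper.

## 3. Proof

**Lemma 1.** Let $f$ be a meromorphic function or 1-form on $\hat C$ with no poles above the cuts. Then $T_jf$ extends meromorphically to $\hat C$, and
$$B_i^*T_jf-T_jf=\delta_{ij}f.\tag5$$
Its only possible pole in $\overline D$ is $o$, and all its poles are translates of $o$ or of poles of $f$. If $f$ is a 1-form, the pole at $o$ is at most simple, and $\int_{\mathcal A_i}T_jf=0$ for all $i$.

*Proof.* The integral (2) is defined for $z\in C$ off the $j$-th cut. It is holomorphic there except for a pole at $\infty$, which is at most simple in the case of forms.

By moving the contour, we can continue it across the cut from either side. Both kernels have singular part $1/(2\pi\mathrm i(z-w))$. By Cauchy's formula, the continuation from the right therefore exceeds the continuation from the left by $f$. Now $D$ lies to the left of $\mathcal A_j$ and to the right of $B_j\mathcal A_j$. So (2) extends to a meromorphic $E$ on a neighbourhood of $\overline D$, with $B_i^*E-E=\delta_{ij}f$ near $\mathcal A_i$.

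Since $F$ is free, there is a unique family $(c_\theta)_{\theta\in F}$ with
$$c_{B_i}=\delta_{ij}f,\qquad c_{\theta\eta}=\eta^*c_\theta+c_\eta.$$
Each $c_\theta$ is an integer combination of translates of $f$. Define $T_jf$ on $\theta\overline D$ by $\theta^*T_jf=E+c_\theta$. The definitions on adjacent tiles $\theta\overline D$ and $\theta B_i\overline D$ agree, because $B_i^*(E+c_\theta)=E+c_{\theta B_i}$ near $\mathcal A_i$. This gives the extension and locates its poles. Equation (5) holds near $\mathcal A_i$, hence everywhere.

Finally, let $f$ be a form, and push $\mathcal A_i$ slightly into $D$. Every point of $B_j\mathcal A_j$ can be joined to $o$ in $\overline D$ without crossing the pushed curve. The period of $T_jf$ then vanishes by (1). ∎

**Proof of (a).** By the Baker–Campbell–Hausdorff formula,
$$\log(e^\lambda e^{-b_j})-\lambda=-b_j-\tfrac12[\lambda,b_j]+\cdots$$
is a Lie series whose degree-$m$ part involves only the parts of $\lambda$ of degree less than $m$. So (3) defines a $\mathfrak b$-valued meromorphic $\lambda$ degree by degree, with poles only above $\infty$. Applying (5) to (3) gives
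$$B_j^*\lambda-\lambda=\log(e^\lambda e^{-b_j})-\lambda,$$
that is, $B_j^*e^\lambda=e^\lambda e^{-b_j}$. ∎

**Proof of (b).** The subalgebras $\mathfrak b^{(r)}$ commute with one another, so $(B_j^r)^*\mathbf g=\mathbf g\,e^{-b_j^r}$. Thus $\mathbf g$ is a section of $\mathcal P$ over $U^n$, and so trivialises it.

This identity and the equivariance of $K$ show that $J$ is $F^n$-invariant, so $J$ descends to $C^n$. Its poles come from those of $K$ and $\mathbf g$. The connection $d+J=\mathbf g(d+K)\mathbf g^{-1}$ is flat because $d+K$ is.

Near a lift of a point of $\mathrm{Conf}_n(C)$, the connection $d+K$ is holomorphic and flat, so it equals $\Phi\circ d\circ\Phi^{-1}$ with $\Phi$ holomorphic. Then $\mathbf g\Phi$ conjugates $d$ to $d+J$. For $n=1$, the holonomy along a path in $U$ therefore depends only on its homotopy class in $C$. This is the defining property of iterated integrals of the second kind. ∎

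**Proof of (c).** By continuity we may assume that no $z_s$ equals $o$. Let $L$ be the right side of (4) and $L_0$ its term with $m=0$. The series converges because $\sigma_j^r-1$ raises degree, and
$$L=L_0+\sum_j(\sigma_j^r-1)\,T_jL .$$
Since $L_0$ is $F$-invariant, (5) shows that $L$ satisfies (K1). By (1) and Lemma 1 it satisfies (K3). It also satisfies (K2), except possibly for an extra simple pole at $o$. But by (R),
$$\int_{\partial D}L=\sum_j(1-\sigma_j^r)\,p_j^r=-\sum_j[b_j^r,a_j^r]=\sum_{s\neq r}t_{rs},$$
so the residue at $o$ is zero.

Conditions (K1)–(K3) have at most one solution. Indeed, the lowest-degree term of the difference of two solutions is a holomorphic form on $C$ with zero $A$-periods. Hence $L=K_r$. ∎

**Proof of (d).** If $g$ and $g'$ are admissible, then $g'g^{-1}$ is $F$-invariant. Hence $\mathbf g'\mathbf g^{-1}$ is the required gauge transformation.

Let $\mathcal O(U)$ and $\Omega(U)$ be the meromorphic functions and forms on $C$ that are regular on $U$. Such forms have no residue, and $V$ realises every system of $2h$ periods exactly once. Thus $\Omega(U)=V\oplus d\mathcal O(U)$.

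For admissible $g$, the form $I=g\,d(g^{-1})$ has coefficients in $\Omega(U)$. Let $f$ be $\mathfrak b$-valued of degree $m$, with coefficients in $\mathcal O(U)$. Modulo higher degrees, replacing $g$ by $e^fg$ changes $I$ by $-df$ and $\log g(x)$ by $f(x)$. So for $m=1,2,\dots$ in turn, exactly one $f$ achieves both normalisations in degree $m$. This proves existence and uniqueness of $g_x$. Uniqueness gives $g_y=g_x(y)^{-1}g_x$, which proves the last claim. ∎

This completes the proof of the theorem.

**Example.** By (1), $T_j1=u_j$. For the map $g$ of (a), the $dz_r$-component of $J$ up to degree two is
$$\begin{aligned}&\sum_j(\omega_ja_j^r+\beta_jb_j^r)-\sum_{s\ne r}\kappa(z_s,z_r)\,t_{rs}\\&\quad+\sum_{i,j}\big(T_i\omega_j-u_i\omega_j-\tfrac12\delta_{ij}\omega_j\big)[b_i^r,a_j^r]-\tfrac12\sum_{i,j}\big(dT_ju_i+u_i\beta_j\big)[b_i^r,b_j^r].\end{aligned}$$

**Remark.** The recursion for $K$ in [EZ, §5.4], for $n=1$, also follows at once. For a meromorphic form $\alpha$ on $\hat C$ with poles only above $\infty$, let $\Pi\alpha\in\Omega(U)$ be the form with the same $\mathcal A_j$-periods such that $\alpha-\Pi\alpha$ has at most a simple pole at $o$. Then $\Pi$ fixes $\operatorname{Ad}_gK$ and sends $K$ to $\sum_j\omega_jp_j^1$. Hence
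$$K=\sum_j\omega_jp_j^1+(\Pi-1)(\operatorname{Ad}_g-1)K.$$

## Appendix. Existence and flatness of $K$

A reader who takes Enriquez's connection as given, as [EZ] does, does not need this appendix. The proof of (c) showed, without assuming that $K$ exists, that (4) is the unique solution of (K1)–(K3). This settles $n=1$, so let $n\ge2$.

### A.1. Three identities

**Lemma 2.** Put $t=t_{12}$. It commutes with $b_j^1+b_j^2$, and for all $i,j$:

1. $(\sigma_i^2)^{-1}p_j^1=p_j^1-\delta_{ij}t$;
2. $[t,\,p_j^1+p_j^2]=0$;
3. $[p_i^1,\,p_j^2-\delta_{ij}t]=0$.

*Proof.* For $i\ne j$, identities 1 and 3 follow at once from the relations. So let $i=j$, and write $x,y,a,a',p,q$ for $b_j^1,b_j^2,a_j^1,a_j^2,p_j^1,p_j^2$. We have
$$\begin{aligned}[y,x]&=0,&[y,a]&=t,&[y,t]&=-[x,t],\\ [a',x]&=-t,&[a',a]&=0,&[a',t]&=-[a,t].\end{aligned}$$
The last column comes from bracketing (R), for $r=1$, with $y$ and with $a'$.

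These six relations define a semidirect product $\mathrm{Lie}(x,a,t)\rtimes\mathrm{Lie}(y,a')$ of free Lie algebras, and it suffices to work in its completion. They are symmetric under $(x,a)\leftrightarrow(y,a')$. Put $X=\operatorname{ad}x$ and $Y=\operatorname{ad}y$.

*Identity 1.* We have $Yp=\phi(X)t=\phi(-Y)t$. Applying $(1-e^{-Y})/Y=\phi(-Y)^{-1}$ gives $e^{-Y}p=p-t$. By symmetry, $e^{-X}q=q-t$.

*Identity 2.* By induction, for $k\ge1$,
$$(X+Y)^k(a+a')=X^ka+Y^ka'+\big(X^{k-1}+(-X)^{k-1}\big)t .$$
Since $\phi(u)+u/2$ is even, it follows that $\phi(X+Y)(a+a')=p+q-t$. The left side commutes with $t$, because $x+y$ and $a+a'$ do.

*Identity 3.* The element $c=[x,a]+t=e^Xp-p+t$ commutes with $y$ and $a'$, hence with $q$. Put $v=[q-t,p]$. By identities 1 and 2,
$$0=[q,c]=e^X[q-t,p]-[q,p]+[t,p]=(e^X-1)v .$$
So $[x,v]=0$. Now $v$ lies in the completed free Lie algebra on $x,a,t$, where the centraliser of $x$ is $\mathbb Cx$. As $v$ has no term of degree one, $v=0$. ∎

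### A.2. Continuation to $\hat C^n$

By symmetry take $r=1$. The integrals in (4) depend holomorphically on the $z_s$. So (4) defines a meromorphic form on $\hat C\times D^{n-1}$, with at most simple poles, lying above the diagonals. Extend it by equivariance in $z_2,\dots,z_n$ to a form $K_1^D$, defined when these variables do not lie above the cuts.

Push each $\mathcal A_j$ into $D$ across a thin annulus $R_j$, to a curve $\mathcal A_j'$. This gives a fundamental domain $D'$ in which $R_j$ is replaced by $B_jR_j$. Any given $(z_2,\dots,z_n)$ avoids the lifted cuts of some such $D'$. It therefore suffices to show that $K_1^D=K_1^{D'}$ at general points. By equivariance we may assume that all $z_s$ lie in $D'$.

Let $w_s\in D$ be the translate of $z_s$, and let $S_j=\{s:w_s\in R_j\}$. Then
$$K_1^D(\cdot,z)=\sigma K_1^D(\cdot,w),\qquad \sigma=\prod_j\prod_{s\in S_j}\sigma_j^s .$$
We check (K1)–(K3) relative to $D'$.

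- (K1) holds because $\sigma$ commutes with each $\sigma_j^1$.
- The residue at $z_s$, multiplied by $2\pi\mathrm i$, is $\sigma\sigma_j^1t_{1s}$ if $s\in S_j$, and $\sigma t_{1s}$ if $s$ lies in no $S_j$. Both equal $t_{1s}$.
- The $\mathcal A_j'$-period is $\sigma\big(p_j^1-\sum_{s\in S_j}t_{1s}\big)$, which equals $p_j^1$ by identity 1.

Uniqueness gives $K_1^D=K_1^{D'}$. So $K$ is an equivariant meromorphic form on $\hat C^n$. Near any point of $D^n$,
$$K=\frac1{2\pi\mathrm i}\sum t_{rs}\,d\log(z_r-z_s)+\text{holomorphic},\tag6$$
where the sum is over the pairs $r<s$ whose coordinates coincide at that point.

### A.3. Flatness

We use two observations. First, every polar hypersurface is a translate of a connected diagonal $z_r=z_s$. So holomorphy of the equivariant forms below can be checked inside $D^n$.

Second, the lowest-degree term of a holomorphic equivariant form on $\hat C^m$ descends to $C^m$. It is thus a constant combination of wedge products of the $\omega_j(z_r)$. Consequently, **a holomorphic equivariant form vanishes if its integrals over products of $A$-cycles vanish**, and one representative of each product suffices.

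Take disjoint parallel copies $\mathcal A_j',\mathcal A_j''$ of $\mathcal A_j$ in a thin collar inside $D$, with $\mathcal A_j''$ further in. Fix distinct $z_3,\dots,z_n\in D$ outside the collars. The torus
$$\mathbb T_{ij}=\{z_1\in\mathcal A_i',\ z_2\in\mathcal A_j''\}$$
avoids the poles. By (K2) and (K3), the periods of $K$ along its two circles are
$$p_i^1\qquad\text{and}\qquad p_j^2-\delta_{ij}t.\tag7$$
All other pairs of variables are treated symmetrically.

**Step 1: $dK=0$.** By (6), $dK$ is holomorphic. It is equivariant, and its integrals over the tori vanish by Stokes's theorem.

**Step 2: $K\wedge K$ is holomorphic.** By (6), $[t,K]$ has no pole along $\Delta=\{z_1=z_2\}\cong\hat C^{n-1}$. Near a general point of $\Delta\cap D^n$,
$$K\wedge K=\frac1{2\pi\mathrm i}\,d\log(z_1-z_2)\wedge[t,K]+\text{holomorphic}.$$
So it suffices to show that the pull-back $Q$ of $[t,K]$ to $\Delta$ is zero.

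The form $Q$ is equivariant, because $t$ commutes with $b_j^1+b_j^2$ and with $b_j^s$ for $s\ge3$. It is holomorphic by (6), because for distinct $s,s'\ge3$ the element $t$ commutes with
$$t_{1s}+t_{2s}=[b_j^1+b_j^2,a_j^s]\qquad\text{and}\qquad t_{ss'}=[b_j^s,a_j^{s'}].$$

The $\mathcal A_j$-period of $Q$ in $z_s$, for $s\ge3$, is $[t,p_j^s]=0$. For the period in $z_1=z_2$, note that $[t,K]$ is closed and holomorphic when $z_1$ and $z_2$ both range over the $j$-th collar. In that region the diagonal loop is homologous to the sum of the two circles of $\mathbb T_{jj}$. By (7) the period is $[t,\,p_j^1+p_j^2-t]$, which vanishes by identity 2. Hence $Q=0$.

**Step 3: $K\wedge K=0$.** On $\mathbb T_{ij}$, the closed form $K$ differs by an exact form from the constant form with periods (7). Hence, by identity 3,
$$\int_{\mathbb T_{ij}}K\wedge K=[p_i^1,\,p_j^2-\delta_{ij}t]=0 .$$
Since $K\wedge K$ is holomorphic and equivariant, it vanishes. ∎

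## References

- [BS] H. Behnke, K. Stein, *Entwicklung analytischer Funktionen auf Riemannschen Flächen*, Math. Ann. 120 (1949).
- [CEE] D. Calaque, B. Enriquez, P. Etingof, *Universal KZB equations I: the elliptic case*, arXiv:math/0702670.
- [DESZ] E. D'Hoker, B. Enriquez, O. Schlotterer, F. Zerbini, *Relating flat connections and polylogarithms on higher genus Riemann surfaces*, arXiv:2501.07640.
- [DS1] E. D'Hoker, O. Schlotterer, *Meromorphic higher-genus integration kernels via convolution over homology cycles*, arXiv:2502.14769.
- [DS2] E. D'Hoker, O. Schlotterer, *Single-valued flat connections in several variables on arbitrary Riemann surfaces*, arXiv:2602.01461.
- [E] B. Enriquez, *Flat connections on configuration spaces and braid groups of surfaces*, Adv. Math. 252 (2014); arXiv:1112.0864.
- [EZ] B. Enriquez, F. Zerbini, *Construction of Maurer–Cartan elements over configuration spaces of curves*, arXiv:2110.09341.
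- [F] J. Fay, *Theta Functions on Riemann Surfaces*, Lecture Notes in Math. 352, Springer, 1973.
- [H] R. Hain, *Iterated integrals and algebraic cycles: examples and prospects*, Nankai Tracts Math. 5, World Scientific, 2002.
- [LR] A. Levin, G. Racinet, *Towards multiple elliptic polylogarithms*, arXiv:math/0703237.
- [T] T. Taniguchi, *The framed version of the universal KZB connection in higher genera*, with an appendix by B. Enriquez and T. Taniguchi, arXiv:2607.04342.
- [Z] E. I. Zverovich, *Boundary value problems in the theory of analytic functions in Hölder classes on Riemann surfaces*, Russian Math. Surveys 26 (1971).
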